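\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\pair}{(\sX_m,\sD_{\underline{\omega}})}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
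\DeclareMathOperator{\Nm}{Nm}
\numberwithin{equation}{section}

\begin{document}

\title[Strict points on Markoff orbifold pairs]{The Hasse principle for strict semi-integral points on Markoff orbifold pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Markoff orbifold pair over $\ZZ$ with at least one finite weight has strict Darmon points, and hence strict Campana points. These points are Zariski dense and do not form a thin set. In particular, the strict semi-integral Hasse principle holds without exception. It follows that the number of pairs with parameter $|m|\le B$ that have strict semi-integral points but no integral adelic points is $5B/6+O(1)$. Mitankin and Uhlemann had obtained a lower bound of order $B/(\log B)^{1/2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

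Fix an integer $m\neq 0,4$. The equation
\begin{equation}
\label{eqn:Um}
u_1^2+u_2^2+u_3^2-u_1u_2u_3=m
\end{equation}
defines the Markoff surface $U_m$ over $\QQ$ and a model $\sU_m$ of it over $\ZZ$. Ghosh and Sarnak \cite[Prop.~6.1]{GS22} showed that $\sU_m(\Zp)$ is empty for some prime $p$ precisely when
\begin{equation}
\label{eqn:obstructed}
m\equiv 3 \bmod 4\quad\text{or}\quad m\equiv\pm3\bmod 9 .
\end{equation}
They also proved that $\sU_m(\ZZ)$ is non-empty for almost all of the other $m$, but empty for infinitely many of them. Such failures of the integral Hasse principle were studied further in \cite{LM21} and \cite{CTWX20}.

Mitankin and Uhlemann \cite{MU24} considered what happens when integrality is relaxed to the Campana or the Darmon condition along the lines at infinity. They produced semi-integral points on $U_m$ for several families of $m$, each of density zero. In this paper we construct such points for all $m$.

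\subsection*{Strict points}
The closure of $U_m$ in $\PP^3$ is the smooth cubic surface
\[
X_m:\quad x_0(x_1^2+x_2^2+x_3^2)-x_1x_2x_3=mx_0^3,
\]
and $X_m\setminus U_m$ consists of the lines $D_i=\{x_0=x_i=0\}$, $i=1,2,3$. Write $\sX_m$ and $\sD_i$ for the $\ZZ$-schemes with the same equations. Weights $\omega_i\in\ZZ_{\ge2}\cup\{\infty\}$ determine the \emph{Markoff orbifold pair} $\pair$, where $\sD_{\underline\omega}=\sum_i(1-1/\omega_i)\sD_i$. A semi-integral point of this pair is \emph{strict} if it lies on $U_m$ (Definition~\ref{def:semi-integral}). We denote the set of these by $\pair^*_{\st}(\ZZ)$, with $*=\mathrm C$ for Campana points and $*=\mathrm D$ for Darmon points.

\begin{theorem}
\label{thm:hp}
Let $m\neq0,4$ be any integer and suppose that at least one of $\omega_1,\omega_2,\omega_3$ is finite. Then, for both $*=\mathrm C$ and $*=\mathrm D$, the set $\pair^*_{\st}(\ZZ)$ is not thin in $X_m(\QQ)$. In particular, it is non-empty and Zariski dense.
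\end{theorem}

The assumption on the weights is necessary, since three infinite weights give back $\sU_m(\ZZ)$. The most restrictive case of the theorem is that of Darmon points with exactly one finite weight. It is contained in the following statement, in which one denominator serves for all the points.

\begin{theorem}
\label{thm:denominator}
For all integers $m\ne0,4$ and $\omega\ge1$ there is a positive integer $w$ such that the points $(t,y/w^\omega,z/w^\omega)\in U_m(\QQ)$ given by the solutions of
\begin{equation}
\label{eqn:darmon}
y^2-tyz+z^2=(m-t^2)w^{2\omega},\qquad t,y,z\in\ZZ,\quad \gcd(yz,w)=1,
\end{equation}
do not form a thin set.
\end{theorem}

Special families of solutions of \eqref{eqn:darmon} appear in \cite[\S4]{MU24}. The closest result valid for every $m$ is due to Wei \cite[Cor.~1.2]{Wei26}. For generalised Markoff surfaces over number fields with \emph{three finite} weights, he proves Campana strong approximation with Brauer--Manin obstruction. This gives Theorem~\ref{thm:hp} for Campana points with three finite weights. His proof uses Vieta involutions to make the intersection multiplicities large, by pushing points towards the vertices of the triangle at infinity. It covers neither infinite weights nor the divisibility required of Darmon points.

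\begin{remark}
In \cite[Thm.~1.6]{MU24} a Brauer--Manin obstruction to the Hasse principle for strict points is ruled out under a hypothesis on $m$, which is imposed to control the transcendental Brauer group. By Theorem~\ref{thm:hp} that hypothesis can be removed. We do not determine the closure of the strict points in the adelic space.
\end{remark}

\subsection*{Counting pairs}
Fix the weights and $*\in\{\mathrm C,\mathrm D\}$. For $B\ge1$ put
\[
N(B)=\#\{|m|\le B\ :\ \sU_m(\mathbb A_\ZZ)=\emptyset,\ \ \pair^*_{\st}(\ZZ)\neq\emptyset\},
\]
where $\sU_m(\mathbb A_\ZZ)=U_m(\mathbb R)\times\prod_p\sU_m(\Zp)$. If some weight is finite, then $N(B)\gg B/(\log B)^{1/2}$ by \cite[Thm.~1.7]{MU24}. We determine $N(B)$ exactly.

\begin{theorem}
\label{thm:count}
Suppose that at least one of $\omega_1,\omega_2,\omega_3$ is finite. Then $N(B)$ is the number of integers $|m|\le B$ satisfying \eqref{eqn:obstructed}. In particular,
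\[
N(B)=\frac56B+O(1)
\]
with an absolute implied constant.
\end{theorem}

\subsection*{The method}
For fixed $t$, solving \eqref{eqn:darmon} is a problem about the class group of discriminant $t^2-4$. In \cite{MU24} this group is kept small, at the price of conditions on the prime factors of $m-t^2$. We fix $u_3=s$ instead, with denominator an $\omega$-th power, and look for a point with $u_1\in\ZZ$ on the resulting conic.

We begin with a point on a split conic $u_1=\nu+\nu^{-1}$, $\nu\in\QQ^\times$. Such conics have rational points whatever $m$ is. They are the usual source of solutions over rings with infinitely many units; compare the work of Ghosh, Meiri and Sarnak \cite{GMS21} on rings of $S$-integers over which \eqref{eqn:Um} is always soluble. Over $\ZZ$ the difficulty is to remove the denominator of $\nu+\nu^{-1}$. We choose the starting point so that $\QQ(\sqrt{s^2-4})$ contains an explicit unit $\eps$, made by cancelling the valuations of two explicit elements. This way of producing units goes back to Shanks \cite{Sha69} and Yamamoto \cite{Yam71}. We also arrange that $\eps$ is unipotent modulo the unwanted denominator. Moving along $u_3=s$ by $\eps^j$ then makes $u_1$ integral as soon as $j$ satisfies a linear congruence.

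The passage from one conic to a non-thin set uses the double fibration method of Corvaja and Zannier \cite{CZ17}, which Coccia \cite{Coc19}, \cite{Coc23} adapted to integral points and conic fibrations.

\subsection*{Outline}
In \S\ref{sec:background} we give a criterion for semi-integrality and describe two conic fibrations of $U_m$. The main construction occupies \S\ref{sec:existence}. We treat thin sets in \S\ref{sec:thin}, which ends with the proofs of Theorems~\ref{thm:hp}, \ref{thm:denominator} and~\ref{thm:count}.

\subsection*{Notation}
Throughout, $m\in\ZZ\setminus\{0,4\}$ and $d=m-4$. We write $v_p$ for the $p$-adic valuation. The denominator of $x\in\QQ$ is the least positive integer $W$ with $Wx\in\ZZ$.

\section{Semi-integral points and conics on Markoff surfaces}
\label{sec:background}

\subsection*{Semi-integral points}
Let $M=(x_0:x_1:x_2:x_3)\in U_m(\QQ)$, written in coprime integers, so that $x_0\ne0$ and $u_i=x_i/x_0$. By \cite[Prop.~3.1]{MU24}, the intersection multiplicity of $M$ with $\sD_i$ at $p$ is
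\begin{equation}
\label{eqn:multiplicity}
n_p(\sD_i,M)=\min\{v_p(x_0),v_p(x_i)\}.
\end{equation}
In our setting the definitions of \cite[\S2]{MNS24} and \cite[\S2]{MU24} read as follows.

\begin{definition}
\label{def:semi-integral}
Suppose that $n_p(\sD_i,M)=0$ for all $p$ whenever $\omega_i=\infty$. Then $M$ is a \emph{strict Campana point} if, for all $p$ and all $i$ with $\omega_i<\infty$, the number $n_p(\sD_i,M)$ is zero or at least $\omega_i$. It is a \emph{strict Darmon point} if each such number is divisible by $\omega_i$.
\end{definition}

Every Darmon point is a Campana point. For a positive integer $W$ let
\[
\sM(W)=\{(u_1,u_2,u_3)\in U_m(\QQ)\ :\ u_1\in\ZZ\text{ and }u_3\text{ has denominator }W\}.
\]

\begin{lemma}
\label{lem:criterion}
Let $M=(u_1,u_2,u_3)\in\sM(W)$. Then $u_2$ has denominator $W$. If $\omega_1$ is finite and $W$ is an $\omega_1$-th power, then $M$ is a strict Darmon point for every choice of $\omega_2$ and $\omega_3$.
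\end{lemma}

\begin{proof}
If $p\nmid W$, then \eqref{eqn:Um} is a monic equation for $u_2$ over $\Zp$, so $u_2\in\Zp$. If $p\mid W$, then $u_2/u_3$ is a root of
\[
Y^2-u_1Y+1+(u_1^2-m)u_3^{-2}\in\Zp[Y].
\]
The constant term is a unit, so $u_2/u_3\in\Zp^\times$. This proves the first claim. The coordinates $(W:Wu_1:Wu_2:Wu_3)$ are therefore coprime integers. By \eqref{eqn:multiplicity} the multiplicities of $M$ with $\sD_1,\sD_2,\sD_3$ at $p$ are $v_p(W),0,0$.
\end{proof}

\subsection*{Two conic fibrations}
For $x\in\QQ$ with $x^2\neq4,m$, consider the quadratic \'etale algebra
\[
A_x=\QQ[\lambda]/(\lambda^2-x\lambda+1).
\]
Its conjugation is given by $\bar\lambda=x-\lambda=\lambda^{-1}$. We write $\Tr$ and $\Nm$ for the trace and the norm, and $T_x$ for the torus of elements of norm one. Since $\Nm(u-v\lambda)=u^2-xuv+v^2$, each of the affine conics
\[
C_{i,x}=U_m\cap\{u_i=x\},\qquad i=1,3,
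\]
is given by
\begin{equation}
\label{eqn:norm}
\Nm\xi=m-x^2,\qquad\text{where}\quad
\xi=\begin{cases}u_2-u_3\lambda&\text{if }i=1,\\ u_2-u_1\lambda&\text{if }i=3.\end{cases}
\end{equation}
Multiplication in $A_x$ makes $C_{i,x}$ a torsor under $T_x$. In particular, $C_{i,x}$ is geometrically isomorphic to $\Gm$. The morphism $(u_1,u_3)\colon U_m\to\mathbb A^2$ is finite. Hence $u_3$ takes infinitely many values on any infinite subset of $C_{1,x}(\QQ)$, and so does $u_1$ on any infinite subset of $C_{3,x}(\QQ)$.

\begin{lemma}
\label{lem:orbit}
Let $M\in\sM(W)$, $i\in\{1,3\}$ and $x=u_i(M)$. Assume that $x^2\ne m$ and that $x^2-4$ is positive and not a rational square. Then there is $\gamma\in T_x(\QQ)$ of infinite order such that $\gamma^jM\in\sM(W)$ for all $j\in\ZZ$.
\end{lemma}

\begin{proof}
As $Wx\in\ZZ$, the ring $\ZZ[W\lambda]$ is an order in the real quadratic field $A_x$, and it preserves the lattice $\Lambda=\ZZ+\ZZ\lambda$. By Dirichlet's unit theorem it has a unit $\gamma$ of infinite order. After replacing $\gamma$ by a power, we have $\Nm\gamma=1$ and $\gamma\equiv1\bmod W\ZZ[W\lambda]$. By Lemma~\ref{lem:criterion}, the element $\xi$ attached to $M$ lies in $W^{-1}\Lambda$. Thus $\gamma^j\xi-\xi\in\Lambda$, so the coordinates of $\gamma^jM$ differ from those of $M$ by integers.
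\end{proof}

\section{Existence of strict points}
\label{sec:existence}

The construction depends on three auxiliary integers.

\begin{definition}
\label{def:suitable}
Let $r_1,r_2,n$ be positive integers, and put
\[
R=r_1r_2,\qquad K=\frac{(r_1^2-r_2^2)^2}{d}.
\]
We call $(r_1,r_2,n)$ \emph{suitable} if
\begin{enumerate}[label=(\alph*)]
\item $R>1$ and $\gcd(r_1,r_2)=\gcd(R,6n)=1$;
\item $K$ is an integer and $|K|>1$;
\item there is $h\in\ZZ$ with $K^n\equiv1-hR\bmod R^2$ and $Kh^2\equiv1\bmod R$.
\end{enumerate}
\end{definition}

Note that (c) forces $K$ and $h$ to be coprime to $R$.

\begin{lemma}
\label{lem:suitable}
For every $\omega\ge1$ there is a suitable triple with $\omega\mid n$.
\end{lemma}

\begin{proof}
Choose a prime $\ell\equiv1\bmod 12|d|\omega$ and put $n_0=\ell-1$. We shall find $r_1,r_2$ such that $(r_1,r_2,n_0)$ satisfies (a) and (b), $d$ is a square modulo $R$, and
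\begin{equation}
\label{eqn:quotient}
K^{n_0}=1+qR\quad\text{with }q\in\ZZ,\ \gcd(q,R)=1.
\end{equation}
This is enough. Indeed, $K$ is then the square of a unit modulo $R$, so there is $h$ with $Kh^2\equiv1\bmod R$. Pick $n_1\ge1$ with $n_1q\equiv-h\bmod R$. Then $n_1$ is coprime to $R$, and $n=n_0n_1$ has the required properties.

By quadratic reciprocity $d$ is a non-zero square modulo $\ell$, and hence a square modulo every power of $\ell$. Suppose first that $|d|>1$. Then $e=v_\ell(d^{n_0}-1)$ is finite and positive, and we take
\[
r_1=\ell^e,\qquad r_2=1.
\]
Conditions (a) and (b) follow from $r_1\equiv1\bmod n_0$ and $12d\mid n_0$. Since $K\equiv d^{-1}\bmod\ell^{2e}$, we have $v_\ell(K^{n_0}-1)=e$, which is \eqref{eqn:quotient}.

Suppose now that $d=\pm1$. Write $2^{n_0}=1+q_0\ell^e$ with $e\ge1$ and $\ell\nmid q_0$, and take
\[
r_1=\ell^e,\qquad r_2=\frac{r_1^2+1}{2}.
\]
These are coprime, and both are congruent to $1$ modulo $n_0$, because $r_2-1=(r_1-1)\frac{r_1+1}2$. So (a) holds, and (b) is clear. As $r_1^2\equiv-1\bmod r_2$, the number $d$ is a square modulo $r_2$ as well as modulo $r_1$. Finally, $K^{n_0}=(r_1^2-r_2^2)^{2n_0}$ satisfies
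\[
K^{n_0}\equiv2^{-4n_0}\equiv1-4q_0r_1\bmod r_1^2,\qquad
K^{n_0}\equiv(1-2r_2)^{2n_0}\equiv1-4n_0r_2\bmod r_2^2.
\]
Since $\gcd(4q_0,r_1)=\gcd(4n_0,r_2)=1$, this gives \eqref{eqn:quotient}.
\end{proof}

The next proposition is the main step.

\begin{proposition}
\label{prop:existence}
Let $(r_1,r_2,n)$ be suitable. Then $\sM(|K|^n)$ contains infinitely many points whose third coordinate is
\[
s=K^{-n}+K^n-R^2K^{n-1}.
\]
\end{proposition}

\begin{proof}
Put
\[
\nu=r_1/r_2,\qquad a=K^{-n},\qquad b=K^n-R^2K^{n-1},\qquad c=R^2/K.
\]
Then
\[
s=a+b,\qquad 1-ab=c,\qquad (\nu-\nu^{-1})^2c=d.
\]
Since $b\in\ZZ$, the denominator of $s$ is $|K|^n>1$. In particular $s^2\neq4,m$.

We work in $A=A_s$. The element $\delta=\lambda-b$ has conjugate $\bar\delta=a-\lambda$, and
\begin{equation}
\label{eqn:delta}
\Tr\delta=a-b,\qquad\Nm\delta=c,\qquad\delta-\bar\delta=\lambda-\bar\lambda.
\end{equation}
The last element is invertible, since its square is $s^2-4$. Define
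\[
\xi_0=\nu\bar\delta-\nu^{-1}\delta,\qquad
\theta=\delta/\bar\delta=\delta^2/c,\qquad
\eps=\lambda^{2n-1}\theta^{-n}.
\]
Then $\Nm\theta=\Nm\eps=1$ and
\[
\Nm\xi_0=(\nu-\nu^{-1})^2\delta\bar\delta-(\delta-\bar\delta)^2=d-(s^2-4)=m-s^2.
\]
For $j\in\ZZ$ write $\xi_0\eps^j=y_j-t_j\lambda$ with $t_j,y_j\in\QQ$. By \eqref{eqn:norm}, the point $(t_j,y_j,s)$ lies on $U_m$. Moreover, by \eqref{eqn:delta},
\begin{equation}
\label{eqn:tj}
t_j=\Tr\left(\frac{\xi_0\eps^j}{\bar\lambda-\lambda}\right)=\Tr(\eta\eps^j),
\qquad\text{where}\quad\eta=\frac{\nu-\nu^{-1}\theta}{1-\theta}.
\end{equation}
By (a) there are infinitely many $j$ with
\begin{equation}
\label{eqn:j}
2nj\equiv1\bmod r_1,\qquad 2nj\equiv-1\bmod r_2.
\end{equation}
We claim that $t_j\in\Zp$ for all such $j$ and all primes $p$.

\emph{Case 1: $p\nmid KR$.} Here $a,b,s\in\Zp$ and $\nu,c\in\Zp^\times$. The elements $\lambda,\delta,\bar\delta$ lie in the ring $\Zp+\Zp\lambda$ and have unit norm, so they are units of it. Hence $\xi_0\eps^j$ lies in this ring, and $t_j\in\Zp$.

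\emph{Case 2: $p\mid K$.} Let $k=v_p(K)>0$. As $v_p(s)=-nk<0$, the polynomial $Y^2-sY+1$ has a root in $\Qp$ of valuation $-nk$. Let $\iota\colon A\to\Qp$ send $\lambda$ to this root. We have $v_p(\iota\delta)=-nk$ because $b\in\ZZ$, and $v_p(c)=-k$ because $p\nmid R$. Therefore
\[
v_p(\iota\theta)=-(2n-1)k<0,\qquad v_p(\iota\eps)=-(2n-1)nk+n(2n-1)k=0.
\]
Since $\nu$ is a unit, $(\nu-\nu^{-1}x)/(1-x)$ is a unit for every $x\in\Qp^\times$ with $v_p(x)\ne0$. Taking $x=(\iota\theta)^{\pm1}$ shows that $\iota\eta$ and $\iota\bar\eta$ are units. Thus
\[
t_j=\iota(\eta\eps^j)+\iota(\bar\eta\eps^{-j})\in\Zp.
\]

\emph{Case 3: $p\mid R$.} By (c) we have $a\equiv1+hR$ and $b\equiv1-hR$ modulo $R^2\Zp$. So $g=(a-b)/R$ is congruent to $2h$ modulo $R\Zp$, and is a unit. From $\delta^2=(a-b)\delta-c$ and (c) we obtain
\[
\theta=\frac{Kg}{R}\,\delta-1,\qquad \Tr\theta=Kg^2-2\equiv2\bmod R\Zp.
\]
It follows that $\sO=\Zp+\Zp\theta$ is a subring of $A\otimes\Qp$, free of rank two over $\Zp$, in which $\theta$ is a unit. It also follows that
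\[
(\theta-1)^2=(\Tr\theta-2)\theta\in R\sO,\qquad
\lambda=b+\frac{R}{Kg}(\theta+1)\in1+R\sO.
\]
Hence $\lambda$ and $\eps$ are units of $\sO$, and for all $i,j\in\ZZ$ we have
\begin{equation}
\label{eqn:unipotent}
\theta^i\eps^j\equiv\theta^{i-nj}\equiv1+(i-nj)(\theta-1)\bmod R\sO.
\end{equation}
The linear form $L(x)=\Tr(x/(1-\theta))$ satisfies $L(1)=1$, since $\bar\theta=\theta^{-1}$, and $L(\theta-1)=-2$. So it maps $\sO$ into $\Zp$. By \eqref{eqn:tj} and \eqref{eqn:unipotent},
\[
Rt_j=r_1^2L(\eps^j)-r_2^2L(\theta\eps^j)\equiv r_1^2(2nj+1)-r_2^2(2nj-1)\bmod R\Zp.
\]
By \eqref{eqn:j} both terms on the right are divisible by $R$. Hence $t_j\in\Zp$, which proves the claim.

We have shown that $(t_j,y_j,s)\in\sM(|K|^n)$ whenever \eqref{eqn:j} holds. As $\xi_0$ is invertible, these points are distinct provided that $\eps$ has infinite order. Take a prime $p\mid R$, so that $p\ge5$ and $p\nmid n$. By \eqref{eqn:unipotent} the image of $\eps$ in $(\sO/p\sO)^\times$ has order $p$. Every root of unity in a quadratic \'etale $\QQ$-algebra has order dividing $12$, so $\eps$ is not a root of unity.
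\end{proof}

\begin{example}
Suppose that $m>6$ and $\gcd(m-5,6)=1$. Then $(m-5,1,n)$ is suitable for every positive $n\equiv\pm1\bmod(m-5)$, with $K=(m-4)(m-6)^2$ and $h=n$. For instance, $\sU_{12}(\ZZ_3)$ is empty, but $U_{12}$ has points with $u_1\in\ZZ$ and denominator $288^n$ for all positive $n\equiv\pm1\bmod7$. The mechanism is already visible for $n=1$. There $s=239+\frac1{288}$ and
\[
7t_0=50,\qquad 7t_1=3931614770,\qquad t_{j+1}=80236802\,t_j-t_{j-1}.
\]
Thus $7t_j\equiv1-2j\bmod7$, and $t_j$ is an integer exactly when $j\equiv4\bmod7$.
\end{example}

\section{The Hilbert property for strict points}
\label{sec:thin}

A subset of $U_m(\QQ)$ is \emph{thin} \cite[\S3.1]{Ser08} if it is contained in a finite union
\begin{equation}
\label{eqn:thin}
Z(\QQ)\cup\bigcup_l\pi_l(V_l(\QQ)),
\end{equation}
where $Z\subsetneq U_m$ is closed and each $\pi_l\colon V_l\to U_m$ is a dominant, generically finite morphism of degree at least two from an integral variety. This is equivalent to being thin in $X_m(\QQ)$. After enlarging $Z$, we may replace $V_l$ by the normalisation of $U_m$ in $\QQ(V_l)$. We may also discard the $V_l$ without rational points. We can therefore assume that each $\pi_l$ is a \emph{cover}, by which we mean a finite surjective morphism of degree at least two from a normal, geometrically integral variety.

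The following fact is well known, and we include a proof for completeness.

\begin{lemma}
\label{lem:simply-connected}
The space $U_m(\CC)$ is simply connected. Consequently, the branch locus of every cover of $U_m$ is non-empty and of pure dimension one.
\end{lemma}

\begin{proof}
Write $t=u_1$. Near any $t\ne\pm2$ choose a holomorphic root $\mu$ of $\mu^2-t\mu+1$. In the coordinates $x=u_2-\mu u_3$ and $y=u_2-\mu^{-1}u_3$ the surface becomes $xy=m-t^2$. Thus the Zariski open subset $U'$ of $U_m(\CC)$ where $t^2\neq4,m$ is a fibre bundle with fibre $\CC^\times$. The line $(t,2,t+\sqrt d)$ gives a section, so $\pi_1(U')$ is generated by loops in this line and a loop in one fibre.

Loops in the line are contractible in $U_m(\CC)$. For $t$ close to $\sqrt m$, the loop $|x|=|y|$ generates the fundamental group of the fibre. It lies in a small ball around the smooth point $(\sqrt m,0,0)$, so it is contractible too. Since $U_m$ is smooth, $\pi_1(U')$ surjects onto $\pi_1(U_m(\CC))$, which is therefore trivial. The second assertion follows by the Zariski--Nagata purity theorem.
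\end{proof}

We shall use Siegel's theorem in the following form \cite[Ch.~7]{Ser97}. A smooth affine geometrically integral curve over a number field, of positive genus or with at least three geometric points at infinity, has finitely many $S$-integral points for every finite set of places $S$.

\begin{lemma}
\label{lem:covers}
Let $\pi\colon V\to U_m$ be a cover with branch locus $\Gamma$, and let $i\in\{1,3\}$. For all but finitely many $x\in\QQ$, the following hold for every $M\in C_{i,x}(\QQ)$ and every $\gamma\in T_x(\QQ)$ of infinite order.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $u_i(\Gamma)$ is infinite, then $\gamma^jM\in\pi(V(\QQ))$ for only finitely many $j\in\ZZ$.
\item If $u_i(\Gamma)$ is finite and $M\notin\pi(V(\QQ))$, then $\gamma^jM\notin\pi(V(\QQ))$ for all $j$ divisible by $(\deg\pi)!$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The generic fibre of $u_i\circ\pi$ is a normal integral curve in characteristic zero. It is therefore smooth, and its geometric components are Galois conjugate. Since $\Gamma$ meets the generic fibre of $u_i$, the map $\pi$ is ramified on one of these components, and hence on all of them. By spreading out, for all but finitely many $x$ the curve $\pi^{-1}(C_{i,x})$ is smooth, and each of its geometric components is finite and ramified over $\Gm$. By the Riemann--Hurwitz formula such a component has negative Euler characteristic. So it has positive genus or at least three points at infinity.

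The points $\gamma^jM$ are all $S$-integral for one finite set $S$. As $\pi$ is finite, the same is true of their rational preimages, after enlarging $S$. By Siegel's theorem there are only finitely many such preimages.

(ii) We may assume that $x\notin u_i(\Gamma)$. Put $e=(\deg\pi)!$ and pull $\pi$ back along the morphism $T_x\to C_{i,x}$, $\beta\mapsto\beta^eM$. The result is finite \'etale over $T_x$. It is geometrically trivial, because the geometric fundamental group of $T_x$ is procyclic and the $e$-th power of any permutation of $\deg\pi$ letters is trivial. Hence it is the product of $T_x$ with a finite \'etale $\QQ$-scheme. Its fibres over all points of $T_x(\QQ)$ are thus isomorphic, and the fibre over $1$ has no rational point.
\end{proof}

\begin{proposition}
\label{prop:not-thin}
If $\sM(W)$ contains a point $M_0$ with $|u_1(M_0)|\ge3$ and $u_1(M_0)^2\neq m$, then $\sM(W)$ is not thin.
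\end{proposition}

\begin{proof}
Suppose that $\sM(W)$ is contained in \eqref{eqn:thin}, where $\pi_l$ is a cover with branch locus $\Gamma_l$. Call $\pi_l$ \emph{vertical} if $u_1(\Gamma_l)$ is finite. In that case $u_3(\Gamma_l)$ is infinite, by Lemma~\ref{lem:simply-connected} and the finiteness of $(u_1,u_3)$.

Call $x\in W^{-1}\ZZ$ \emph{good} if $x^2\ne m$, the number $x^2-4$ is positive and not a square, $C_{1,x}\not\subset Z$, and the conclusion of Lemma~\ref{lem:covers} holds at $x$ for every $\pi_l$ and both values of $i$. All but finitely many $x\in W^{-1}\ZZ$ are good, since $4W^2$ is a difference of two integer squares in only finitely many ways.

We move along three conics in turn. As $u_1(M_0)$ is an integer of absolute value at least three, $u_1(M_0)^2-4$ is a positive non-square. So Lemma~\ref{lem:orbit} applies to $M_0$ with $i=1$. The coordinate $u_3$ takes infinitely many values on the resulting orbit, and we find $M_1\in\sM(W)$ with $u_3(M_1)$ good.

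Next apply Lemma~\ref{lem:orbit} to $M_1$ with $i=3$. By Lemma~\ref{lem:covers}(i), only finitely many points of this orbit lift to a rational point of a vertical cover. Since $u_1$ takes infinitely many values on the orbit, there is $M_2\in\sM(W)$ which has no such lift and for which $u_1(M_2)$ is good.

Finally apply Lemma~\ref{lem:orbit} to $M_2$ with $i=1$. Consider the infinitely many points $\gamma^jM_2\in\sM(W)$ with $j$ divisible by every $(\deg\pi_l)!$. By Lemma~\ref{lem:covers}(ii), none of them lifts to a rational point of a vertical cover. By Lemma~\ref{lem:covers}(i), only finitely many lift to rational points of the other covers. Only finitely many lie on $Z$. Hence some of them lie outside \eqref{eqn:thin}, a contradiction.
\end{proof}

It remains to deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:denominator}]
By Lemma~\ref{lem:suitable} there is a suitable triple with $\omega\mid n$. Put $w=|K|^{n/\omega}$. By Proposition~\ref{prop:existence}, the set $\sM(w^\omega)$ has infinitely many points on one conic $C_{3,s}$. The coordinate $u_1$ takes infinitely many integer values on them, so $\sM(w^\omega)$ is not thin by Proposition~\ref{prop:not-thin}. By Lemma~\ref{lem:criterion}, each point of $\sM(w^\omega)$ has the form $(t,y/w^\omega,z/w^\omega)$ with $t,y,z\in\ZZ$ and $\gcd(yz,w)=1$. For such a point \eqref{eqn:Um} becomes \eqref{eqn:darmon}.
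\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hp}]
After permuting the coordinates we may assume that $\omega_1$ is finite. The preceding proof gives $w$ such that $\sM(w^{\omega_1})$ is not thin. By Lemma~\ref{lem:criterion},
\[
\sM(w^{\omega_1})\subset\pair^{\mathrm D}_{\st}(\ZZ)\subset\pair^{\mathrm C}_{\st}(\ZZ).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Theorem~\ref{thm:hp} strict points exist for every $m\neq0,4$, and in particular $U_m(\mathbb R)\ne\emptyset$. So $N(B)$ counts the $|m|\le B$ with $\sU_m(\Zp)=\emptyset$ for some $p$. By \cite[Prop.~6.1]{GS22} these are the integers satisfying \eqref{eqn:obstructed}, and $0$ and $4$ are not among them. They make up $9+8-2=15$ residue classes modulo $36$. Therefore
\[
N(B)=\frac{15}{36}\cdot2B+O(1)=\frac56B+O(1).\qedhere
\]
\end{proof}

\end{document}
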